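\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Sch{{\mathcal S}}
\def\1{{\mathbf 1}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\l{\lambda}
\def\si{{\sigma}}
\def\loc{{\rm loc}}
\newcommand{\jb}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Continuation beyond blow-up by vanishing damping]{On the continuation of nonlinear Schr\"odinger equations beyond blow-up by vanishing nonlinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation with a nonlinear
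damping whose coefficient tends to zero. In dimension $d\ge5$, we prove
that the solutions converge, along a subsequence, to a global weak solution
of the undamped equation. This holds for the mass-critical power and for a
range of mass-supercritical powers, which contains all the
energy-subcritical ones if $d\ge14$. Nothing is assumed on the size or the
symmetry of the data, or on the way singularities form. For radial data and
$d\ge2$, the limit solves the equation outside the origin. For a fixed
damping and $d\le4$, we construct global weak solutions whenever mass
dissipation makes the nonlinearity integrable, except at the endpoint. The
main tool is a new smoothing effect for solutions of the linear equation
which are bounded in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:nls}
\left\{
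\begin{aligned}
i\d_t u+\frac12\Delta u&=V(x)u+\l|u|^{2\si_1}u-ia|u|^{2\si_2}u,
\quad t\ge0,\ x\in\R^d,\\
u_{\mid t=0}&=u_0,
\end{aligned}
\right.
\end{equation}
with $\l\in\R$, $a\ge0$, $\si_1,\si_2>0$, and
$V(x)=\frac12\sum_j\omega_j^2x_j^2$, $\omega_j\ge0$. In particular, $V=0$
is allowed. By a \emph{strong solution} we mean a solution which is
continuous in time with values in
\[
\Sigma=\{f\in H^1(\R^d)\ ;\ |x|f\in L^2(\R^d)\}.
\]
Strong solutions obey the mass balance
\begin{equation}\label{eq:mass}
\|u(t)\|_{L^2}^2+2a\int_0^t\|u(s)\|_{L^{2\si_2+2}}^{2\si_2+2}\,ds
=\|u_0\|_{L^2}^2 .
\end{equation}

If $a=0$, $\l<0$ and $\si_1\ge2/d$, they may blow up in finite time
\cite{Gl77,Caz}. In optics and in Bose--Einstein condensation, the collapse
is stopped by losses which are negligible at moderate amplitude, and which
the last term of \eqref{eq:nls} represents. Antonelli, Carles and Sparber
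\cite{ACS}, extending \cite{AnSp10,Da14}, showed that the model reproduces
this effect. If
\begin{equation}\label{eq:range}
\l<0,\qquad\text{and either}\quad
\frac2d\le\si_1<\si_2<\frac2{(d-2)_+}\quad\text{or}\quad
\si_1=\si_2=\frac2d,
\end{equation}
then for every $a>0$ and $u_0\in\Sigma$ there is a unique global strong
solution $u^a$.

One of the reasons for proving such a result is to continue the undamped
solution past its singularities by letting $a\to0$, as one does with
viscosity for conservation laws. This programme was explored asymptotically
and numerically by Fibich and Klein \cite{FiKl11,FiKl12}; see also the
introduction of \cite{AnSh}. Its first question is whether the limit of
$u^a$ still solves the equation after the blow-up time. The rigorous results
on continuation that we know of concern the mass-critical power
$\si_1=2/d$. Merle \cite{Me92a,Me92b} studied Hamiltonian approximations.
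For $d\ge4$, Tao \cite{Tao09} constructed global weak solutions by
restarting the flow from the weak limit at each blow-up time. This relies on
the local theory in $L^2$, which is not available for $\si_1>2/d$. He also
sketched a parabolic regularization, without discussing the convergence of
the nonlinear term.

That convergence is the difficulty. The energy bounds of \cite{ACS}
degenerate as $a\to0$, and the only uniform information is \eqref{eq:mass}.
It controls no derivative, and for $\si_1>2/d$ it lies below the scaling of
the equation. It does not prevent, by itself, oscillations in $u^a$. The
same obstacle is met for fixed $a>0$ when $\si_2\le\si_1$, a regime in which
blow-up may persist \cite{Da14,AnSh}. We overcome it in the following
situations:
\begin{itemize}
\item the limit $a\to0$, for arbitrary data, in dimension $d\ge5$;
\item the existence of global solutions of Leray type for fixed $a\ge0$,
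for all data in $L^2$;
\item the limit $a\to0$, for radial data, in dimension $d\ge2$.
\end{itemize}
We write $C_w(I;L^2)$ for the weakly continuous functions from $I$ to
$L^2(\R^d)$.

\begin{definition}\label{def:weak}
A global weak solution of \eqref{eq:nls} is a function
$u\in C_w(\R_+;L^2)$ with $u(0)=u_0$, such that the right hand side of
\eqref{eq:nls} is locally integrable, the equation holds in
$\mathcal D'((0,\infty)\times\R^d)$, and \eqref{eq:mass} holds for all
$t\ge0$ with $\le$ in place of $=$.
\end{definition}

\begin{theorem}[Vanishing damping]\label{theo:limit}
Let $d\ge5$ and $u_0\in\Sigma$. Assume \eqref{eq:range} and
\begin{equation}\label{eq:sigma}
\si_1<\frac5{2(d+1)}.
\end{equation}
Every sequence of positive numbers tending to zero has a subsequence
$(a_n)$ such that
\begin{equation}\label{eq:conv}
\begin{aligned}
&u^{a_n}\to u\ \text{ a.e. and in }L^q_\loc(\R_+\times\R^d),\quad 1\le q<2,\\
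&u^{a_n}(t)\rightharpoonup u(t)\ \text{ in }L^2(\R^d),\quad\forall t\ge0,
\end{aligned}
\end{equation}
where $u$ is a global weak solution of \eqref{eq:nls} with $a=0$. It
coincides with the strong solution as long as the latter exists.
\end{theorem}

For every $d\ge5$, condition \eqref{eq:sigma} allows the mass-critical power
and an interval of mass-supercritical ones. For $d\ge14$ it is implied by
\eqref{eq:range}, so the theorem covers the whole range \eqref{eq:range}.
The restriction $d\ge5$ reflects the fact that $|u|^{2\si_1}u$ is locally
integrable for all $u\in L^2$ only if $\si_1\le1/2$.

In the sequel we set
\[
D=\max(d,4),\qquad p_d=\frac{2(D+1)}{D+6},
\]
so that $p_d=1$ for $d\le4$.

\begin{theorem}[Global weak solutions]\label{theo:weak}
Let $d\ge1$, $\l\in\R$ and $u_0\in L^2(\R^d)$. Then \eqref{eq:nls} has a
global weak solution in each of the following cases:
\begin{enumerate}
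\item $a=0$ and $\si_1<\dfrac5{2(D+1)}$;
\item $a>0$, $d\le4$ and $\si_1<\si_2+\dfrac12$;
\item $a>0$, $d\ge5$, $\si_1<\dfrac{5+(d+6)\si_2}{2(d+1)}$ and
$\si_2<\dfrac5{d-4}$.
\end{enumerate}
If $u_0\in\Sigma$ and $\si_1,\si_2<2/(d-2)_+$, the solution we construct
coincides with the strong solution as long as the latter exists.
\end{theorem}

To our knowledge, case (1) gives the first global solutions, for arbitrary
data, of a focusing mass-supercritical pure power Schr\"odinger equation on
$\R^d$. For $d\ge15$ it includes the energy-critical power and some
energy-supercritical ones. The condition in case (2) is, up to the endpoint,
the one under which \eqref{eq:mass} makes $|u|^{2\si_1}u$ locally
integrable. It covers the cubic equation in dimensions two and three with
any damping such that $\si_2>1/2$, however small $a$ is. It also continues
the blowing-up solutions with $\si_1=\si_2$ found in \cite{AnSh}.

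For radial data, the limit $a\to0$ can be taken in the physical dimensions
too. The next statement includes the cubic equation for $d=2$ and $d=3$.

\begin{theorem}[Radial data]\label{theo:radial}
Let $d\ge2$, $V=0$, and let $u_0\in\Sigma$ be radial. Assume
\eqref{eq:range} and, if $d=2$, that $\si_2\le2$. Every sequence of positive
numbers tending to zero has a subsequence along which \eqref{eq:conv} holds,
with
\[
u\in C_w(\R_+;L^2)\cap L^6_\loc\bigl(\R_+\times(\R^d\setminus\{0\})\bigr).
\]
The limit solves the undamped equation in
$(0,\infty)\times(\R^d\setminus\{0\})$, and coincides with the strong
solution as long as the latter exists. If $\si_1\le1/2$, which is automatic
for $d\ge6$, it is a global weak solution on the whole of $\R^d$.
\end{theorem}

Theorems~\ref{theo:limit} and \ref{theo:weak} follow from a linear result.
We denote by $P_N$ the Littlewood--Paley projector on frequencies
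$|\xi|\sim N$, and $\jb x=(1+|x|^2)^{1/2}$.

\begin{theorem}[Smoothing effect]\label{theo:smooth}
Let $d\ge1$, $p>p_d$ and $k\ge0$. There exists $s>0$ such that, for every
$T>0$ and every ball $B$, the following holds with $C=C(d,p,k,T,B)$. If
$u\in C_w([0,T];L^2)$ and $i\d_tu+\frac12\Delta u=F$ in
$\mathcal D'((0,T)\times\R^d)$, then for all dyadic $N\ge1$,
\begin{equation}\label{eq:smooth}
\|P_Nu\|_{L^1([0,T]\times B)}\le CN^{-s}\Bigl(\|u\|_{L^\infty([0,T];L^2)}
+\|\jb x^{-k}F\|_{L^p([0,T]\times\R^d)}\Bigr).
\end{equation}
\end{theorem}

The usual source of compactness at the $L^2$ level is Kato smoothing
\cite{CoSa,Sj,Ve}, see for instance \cite{GoMo}. Combined with Strichartz
and Sobolev inequalities, it handles $F\in L^2_tL^p_x$ for $p>2d/(d+3)$ when
$d\ge3$. This gives $\si_1<3/(2d)$, short of the mass-critical power. Such
an argument uses the $L^2$ norm of the initial datum only, whereas we use
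the bound on $u$ both in the past and in the future.

We split a bounded test function into two parts, follow one forward in time
and the other backward. This idea goes back to the incoming/outgoing
decompositions of Enss \cite{En78} and Tao \cite{Tao04,Tao09}, and to the
double Duhamel argument, see \cite{Tao07}. A related stationary phenomenon
is Goldberg's estimate for non-radiating solutions of the Helmholtz equation
\cite{Go16}. The new point is a splitting which refers to no center. It
depends on the test function, and is chosen so that neither part focuses
strongly in its own direction of time. We obtain it by a variant of
Bourgain's bush argument \cite{Bo91}, and estimate each part with the
refined decoupling inequality of Guth, Iosevich, Ou and Wang \cite{GIOW}.

\begin{remark}[What is not proved]
We claim neither uniqueness of weak solutions nor convergence of the whole
family $u^a$. Weak solutions are not unique for $\si_1=2/d$ \cite{Tao09},
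and the loss of phase found in \cite{Me92a,FiKl11} suggests that
subsequences are needed. We do not know whether $p_d$ is optimal for
$d\ge5$. The limit $a\to0$ for non-radial data in dimension $d\le4$ is left
open, as is the description of the limit at the origin in
Theorem~\ref{theo:radial} when $\si_1>1/2$.
\end{remark}

Section~\ref{sec:approx} collects what we need on the approximate problems.
Theorem~\ref{theo:smooth} is proved in Section~\ref{sec:smooth}, and
Theorems~\ref{theo:limit} and \ref{theo:weak} in Section~\ref{sec:global}.
The radial case, which is simpler and does not use
Theorem~\ref{theo:smooth}, is treated in the appendix.

\section{Basic properties of the approximate problems}\label{sec:approx}

\subsection{Two approximations}

We recall from \cite[Theorem~1.1 and Section~2]{ACS} that for $a\ge0$,
$\si_1,\si_2<2/(d-2)_+$ and $u_0\in\Sigma$, there is a unique maximal strong
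solution $u\in C([0,T^*);\Sigma)$. It satisfies \eqref{eq:mass} and
\begin{equation}\label{eq:strich}
u,\nabla u,xu\in L^{q_j}_\loc([0,T^*);L^{r_j}),\qquad
r_j=2\si_j+2,\quad q_j=\frac{4\si_j+4}{d\si_j}>2,
\end{equation}
and $T^*=\infty$ if $a>0$ and \eqref{eq:range} holds. These global solutions
are the approximations in Theorems~\ref{theo:limit} and \ref{theo:radial}.

For Theorem~\ref{theo:weak} we truncate the nonlinearity. For $n\ge1$, let
$h_n(z)=\min(|z|,n)$, and consider
\begin{equation}\label{eq:trunc}
i\d_tu_n+\frac12\Delta u_n=Vu_n+\l h_n(u_n)^{2\si_1}u_n
-ia\,h_n(u_n)^{2\si_2}u_n,\qquad u_{n\mid t=0}=u_0 .
\end{equation}
The nonlinearity is globally Lipschitz. Hence Picard iteration gives a
unique solution $u_n\in C(\R_+;L^2)$ for every $u_0\in L^2$, and
\begin{equation}\label{eq:massn}
\|u_n(t)\|_{L^2}^2+2a\int_0^t\!\!\int_{\R^d}h_n(u_n)^{2\si_2}|u_n|^2\,dx\,ds
=\|u_0\|_{L^2}^2 .
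\end{equation}
The nonlinearity also maps $\Sigma$ to itself with a linear bound. So if
$u_0\in\Sigma$, then $u_n\in C(\R_+;\Sigma)$, and for energy-subcritical
powers $u_n$ satisfies \eqref{eq:strich} by Strichartz estimates.

\subsection{Convergence before blow-up}

\begin{lemma}[Consistency]\label{lem:cons}
Let $u_0\in\Sigma$, $\si_1,\si_2<2/(d-2)_+$, and let
$w\in C([0,T^*);\Sigma)$ be the strong solution of \eqref{eq:nls}. Let $u_n$
be the solution of \eqref{eq:trunc} or, when $a=0$ and \eqref{eq:range}
holds, let $u_n=u^{a_n}$ with $a_n\to0$. Then $u_n\to w$ in $C([0,T];L^2)$
for every $T<T^*$.
\end{lemma}

\begin{proof}
In both cases the nonlinearity has the form $g_{1,n}+g_{2,n}$, where
$g_{j,n}(0)=0$,
\[
|g_{j,n}(z)-g_{j,n}(z')|\le C(|z|+|z'|)^{2\si_j}|z-z'|
\]
uniformly in $n$, and $g_{j,n}$ converges pointwise to the corresponding
term $g_j$ of \eqref{eq:nls}. Let
$K=1+\max_j\|w\|_{L^\infty([0,T];L^{r_j})}$, and let $T_n\le T$ be the
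largest time such that $\max_j\|u_n(t)\|_{L^{r_j}}\le K$ on $[0,T_n]$. For
an interval $I\subset[0,T_n]$, H\"older's inequality gives
\[
\bigl\|(|u_n|+|w|)^{2\si_j}f\bigr\|_{L^{q_j'}(I;L^{r_j'})}
\le CK^{2\si_j}|I|^{1-2/q_j}\|f\|_{L^{q_j}(I;L^{r_j})}.
\]
We use this with $f=u_n$, $\nabla u_n$, $xu_n$ and $u_n-w$ in the Strichartz
estimates for $-\frac12\Delta+V$. The commutators of $\nabla$ and $x$ with
this operator contribute $C|I|\,\|u_n\|_{L^\infty(I;\Sigma)}$. Dividing
$[0,T_n]$ into a bounded number of short intervals, we find
$\|u_n\|_{L^\infty([0,T_n];\Sigma)}\le C$ and
\[
\|u_n-w\|_{L^\infty([0,T_n];L^2)}\le
C\sum_{j=1,2}\|g_{j,n}(w)-g_j(w)\|_{L^{q_j'}([0,T];L^{r_j'})}.
\]
The right hand side tends to zero by dominated convergence. By the
Gagliardo--Nirenberg inequality,
$\|u_n-w\|_{L^\infty([0,T_n];L^{r_j})}\to0$. Therefore $T_n=T$ for large
$n$.
\end{proof}

\section{The smoothing effect}\label{sec:smooth}

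In this section $U(t)=e^{i\frac t2\Delta}$ and $(f,g)=\int f\bar g$. The
symbol of $P_N$ is $\psi(\xi/N)$, with $\psi$ real, smooth and supported in
$\{1/2\le|\xi|\le2\}$.

\subsection{Wave packets}

Fix $\varphi\in\Sch(\R^d)$ such that $\widehat\varphi$ is supported in
$[-1,1]^d$ and $\sum_{n\in\Z^d}|\widehat\varphi(\xi-n)|^2=1$. For $R\ge2$
and $\gamma=(y,v)\in R^{1/2}\Z^d\times R^{-1/2}\Z^d$, set
\[
\varphi_\gamma(x)=e^{iv\cdot x}\varphi\bigl(R^{-1/2}(x-y)\bigr).
\]
By Fourier series in $\xi$, the functions $R^{-d/4}\varphi_\gamma$ form a
Parseval frame of $L^2$. Thus
\begin{equation}\label{eq:frame}
f=\sum_\gamma c_\gamma\varphi_\gamma,\qquad
c_\gamma=R^{-d/2}(f,\varphi_\gamma),\qquad
R^{d/2}\sum_\gamma|c_\gamma|^2=\|f\|_{L^2}^2,
\end{equation}
and $\|\sum b_\gamma\varphi_\gamma\|_{L^2}^2\le R^{d/2}\sum|b_\gamma|^2$ for
any coefficients $b_\gamma$. For fixed $y$, the $c_{y,v}$ are, up to a
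constant, the Fourier coefficients of the $2\pi\Z^d$-periodization of
$z\mapsto f(R^{1/2}z)\overline{\varphi(z-R^{-1/2}y)}$. Hence
\begin{equation}\label{eq:bessel}
\sum_v|c_{y,v}|^2\lesssim\|f\|_{L^\infty}^2 .
\end{equation}
By Galilean invariance and scaling, for every $A>0$,
\begin{equation}\label{eq:decay}
|U(t)\varphi_\gamma(x)|\lesssim_A
\bigl(1+R^{-1/2}|x-y-tv|\bigr)^{-A},\qquad|t|\le R.
\end{equation}

Let $\Gamma_R$ be the finite set of labels with $|y|\le R$ and $|v|\le3$. We
say that $\gamma$ \emph{passes through} $(t,x)$ if $|x-y-tv|\le R^{1/2}$.
Let $J_+=[0,R]$ and $J_-=[-R,0]$. A set $\Gamma\subset\Gamma_R$ has
\emph{multiplicity at most $M$ on $J_\pm$} if at most $M$ of its elements
pass through any given point of $J_\pm\times\R^d$. In that case
\eqref{eq:decay} gives, for $|b_\gamma|\le1$,
\begin{equation}\label{eq:sup}
\Bigl\|\sum_{\gamma\in\Gamma}b_\gamma U(t)\varphi_\gamma
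\Bigr\|_{L^\infty(J_\pm\times\R^d)}\lesssim M .
\end{equation}

The only deep result that we use is the following consequence of the
decoupling theorem of Bourgain and Demeter \cite{BoDe}. It is
\cite[Theorem~4.2]{GIOW}, obtained independently by Du and Zhang; see also
\cite[Theorem~5.6]{DGW}.

\begin{proposition}[Refined decoupling]\label{prop:dec}
Let $q_0=2+4/d$ and $\eps>0$. If $\Gamma\subset\Gamma_R$ has multiplicity at
most $M$ on $J_\pm$, and $1/2\le|b_\gamma|\le1$, then
\[
\Bigl\|\sum_{\gamma\in\Gamma}b_\gamma U(t)\varphi_\gamma
\Bigr\|_{L^{q_0}(J_\pm\times\R^d)}^{q_0}
\le C_\eps R^\eps M^{2/d}R^{\frac{d+2}2}\,\#\Gamma .
\]
\end{proposition}

Let us compare with the formulation in these references. There, one
considers wave packets $F_\gamma$ at scale $R$ for the paraboloid, with
comparable $L^{q_0}$ norms. The set $Y$ is a union of $R^{1/2}$-cubes in a
ball of radius $O(R)$, each meeting at most $M'$ of the tubes dilated by a
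small power $R^\delta$. The conclusion is
\[
\Bigl\|\sum F_\gamma\Bigr\|_{L^{q_0}(Y)}^{q_0}\lesssim
R^\eps(M')^{q_0/2-1}\sum\|F_\gamma\|_{L^{q_0}}^{q_0}.
\]
We take $F_\gamma=b_\gamma\eta(t/R)U(t)\varphi_\gamma$, where
$\eta\in\Sch(\R)$, $\eta\ge1$ on $[-1,1]$ and $\widehat\eta$ is compactly
supported, and we let $Y$ cover $J_\pm\times\{|x|\le10R\}$. Then
$M'\lesssim R^{d\delta}M$ and
$\|F_\gamma\|_{L^{q_0}}^{q_0}\sim R^{(d+2)/2}$. The region $|x|>10R$ is
negligible by \eqref{eq:decay}.

\subsection{Incoming and outgoing waves}

Wave packets which meet at some positive time have different velocities, so
they are far apart at negative times. The next lemma turns this into a
partition.

\begin{lemma}[Partition of the packets]\label{lem:bush}
Let $m\ge1$, and let $\Gamma\subset\Gamma_R$ contain at most $m$ labels with
any given $y$. There is a partition $\Gamma=\Gamma_+\cup\Gamma_-$ such that
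$\Gamma_\pm$ has multiplicity at most $Cm^{1/2}R^{d/4}\log R$ on $J_\pm$.
\end{lemma}

\begin{proof}
Set $M=m^{1/2}R^{d/4}$. As long as more than $M$ of the remaining labels
pass through some point $(t_j,x_j)\in J_+\times\R^d$, remove all the
remaining labels through that point, and call their set $\mathcal B_j$. The
process stops, and the set $\Gamma_+$ which is left has multiplicity at most
$M$ on $J_+$. The sets $\mathcal B_j$ are disjoint and $\#\mathcal B_j>M$.
Let $\Gamma_-$ be their union.

Fix $(t,x)\in J_-\times\R^d$. Call $j$ \emph{active} if some element of
$\mathcal B_j$ passes through $(t,x)$, and set
\[
\rho_j=t_j-t+R^{1/2}\in[R^{1/2},3R].
\]

We first count the active $j$ with $\rho\le\rho_j<2\rho$, where
$R^{1/2}\le\rho\le3R$. If $j$ is active, then $|x_j-x|\le3\rho_j$. Since
$t\le0\le t_j$, every $(y,v)\in\mathcal B_j$ satisfies
$|y-x_j|\le3t_j+R^{1/2}\le3\rho_j$, and therefore $|y-x|\le12\rho$. At most
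$Cm(\rho R^{-1/2})^d$ labels of $\Gamma$ have this property. So the number
of such $j$ is at most
\[
Cm(\rho R^{-1/2})^d/M .
\]

Next we count the labels passing through both $(t,x)$ and $(t_j,x_j)$. Two
of them have velocities $v,v'$ with $(t_j-t)|v-v'|\le4R^{1/2}$ and
$|v-v'|\le6$. Hence $|v-v'|\le10R^{1/2}/\rho_j$. This leaves
$O((R/\rho_j)^d)$ values of $v$, and each determines $y$ up to $O(1)$
choices.

Multiplying the two bounds, each dyadic range of $\rho_j$ contributes at
most $CmR^{d/2}/M=CM$ labels of $\Gamma_-$ through $(t,x)$. There are
$O(\log R)$ such ranges.
\end{proof}

\begin{proposition}[Splitting of a bounded function]\label{prop:split}
Let $q_0\le r<\infty$, $k\ge0$ and $\eps>0$. Let $N$ be large,
$2N\le R\le N^{3/2}$, and $|g|\le\1_{\{|x|\le N\}}$. Then
$P_1g=f_++f_-+e$, where $f_\pm\in\Sch(\R^d)$ have Fourier support in
$\{1/4\le|\xi|\le4\}$, and
\begin{gather}
\|e\|_{L^2}\lesssim N^{-1},\qquad
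\|\jb{x/N}f_\pm\|_{L^2}\lesssim N^{d/2},\label{eq:split1}\\
\bigl\|\jb{x/R}^kU(t)f_\pm\bigr\|_{L^r(J_\pm\times\R^d)}
\lesssim R^{\frac d4+\frac{d+1}{2r}+\eps}.\label{eq:split2}
\end{gather}
The constants depend only on $d,r,k,\eps$.
\end{proposition}

\begin{proof}
Expand $f=P_1g$ as in \eqref{eq:frame}. If $c_\gamma\ne0$, then $v$ lies
within $O(R^{-1/2})$ of the support of $\psi$. So $|v|\le3$, and
$\widehat{\varphi_\gamma}$ is supported in $\{1/4\le|\xi|\le4\}$. Since $f$
decays rapidly outside $\{|x|\le N\}$ and $R^{1/2}\le N^{3/4}$, we have
$|c_\gamma|\lesssim_A|y|^{-A}$ for $|y|>2N$ and every $A$. Let $e$ be the
sum of these terms. It satisfies \eqref{eq:split1}.

Since $\|f\|_{L^\infty}\lesssim1$, \eqref{eq:bessel} gives
$\sum_v|c_{y,v}|^2\le C_0^2$ for all $y$. For $\ell\ge0$, let
\[
\Gamma^\ell=\bigl\{\gamma\ ;\ |y|\le2N,\quad
2^{-\ell-1}C_0<|c_\gamma|\le2^{-\ell}C_0\bigr\}\subset\Gamma_R .
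\]
At most $4^{\ell+1}$ elements of $\Gamma^\ell$ share the same $y$, so
$\#\Gamma^\ell\lesssim4^\ell R^{d/2}$. Lemma~\ref{lem:bush} splits
$\Gamma^\ell$ into two sets $\Gamma^\ell_\pm$, of multiplicity at most
$M_\ell=C2^\ell R^{d/4}\log R$ on $J_\pm$. Define
\[
f_\pm^\ell=\sum_{\gamma\in\Gamma_\pm^\ell}c_\gamma\varphi_\gamma,\qquad
f_\pm=\sum_{\ell\ge0}f_\pm^\ell .
\]
These are finite sums. By \eqref{eq:frame},
$\|f_\pm\|_{L^2}\le\|f\|_{L^2}\lesssim N^{d/2}$. Moreover
$|f_\pm(x)|\lesssim_A|x|^{-A}$ for $|x|\ge3N$. This proves
\eqref{eq:split1}.

On $J_\pm\times\R^d$, estimate \eqref{eq:sup} and
Proposition~\ref{prop:dec} yield
\begin{align*}
\|U(t)f_\pm^\ell\|_{L^\infty}&\lesssim2^{-\ell}M_\ell\lesssim R^{d/4}\log R,\\
\|U(t)f_\pm^\ell\|_{L^{q_0}}^{q_0}&\lesssim
R^{\eps/2}\,2^{-\ell q_0}M_\ell^{2/d}R^{\frac{d+2}2}4^\ell R^{d/2}
\lesssim2^{-2\ell/d}R^{d+\frac32+\eps}.
\end{align*}
Since $\frac d4(r-q_0)+d+\frac32=\frac{dr}4+\frac{d+1}2$, we infer
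\[
\|U(t)f_\pm^\ell\|_{L^r(J_\pm\times\R^d)}\lesssim
2^{-2\ell/(dr)}R^{\frac d4+\frac{d+1}{2r}+\eps}.
\]
Summing over $\ell$ gives \eqref{eq:split2} in the region $|x|\le10R$, where
the weight is bounded. For $|x|>10R$ and $|t|\le R$, \eqref{eq:decay} gives
$|U(t)f_\pm(x)|\lesssim_A|x|^{-A}$ for every $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:smooth}}

By a covering and a translation, we may assume that $B$ is the unit ball. By
H\"older's inequality we may decrease $p$, at the cost of replacing $k$ with
$k+d$. As $p_d<q_0'$, we can thus assume that $r=p'$ satisfies
$q_0\le r<\infty$. The hypothesis $p>p_d$ then gives
\begin{equation}\label{eq:beta}
\beta:=\frac{d+1}{2r}-\frac{d-4}4>0 .
\end{equation}
We normalize the sum of the two norms in \eqref{eq:smooth} to be $1$. It is
enough to consider large $N$. For $0<\mu\le1/2$, to be chosen below, set
\[
R=N^{1+\mu},\qquad\tau=R/N^2=N^{\mu-1}.
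\]

Let $|g|\le\1_B$. Apply Proposition~\ref{prop:split} to $g(\cdot/N)$, and
put $\phi_\pm(x)=f_\pm(Nx)$. Then
\[
\|P_Ng-\phi_+-\phi_-\|_{L^2}\lesssim N^{-1},\qquad
\|\jb x\phi_\pm\|_{L^2}\lesssim1,\qquad\widetilde P_N\phi_\pm=\phi_\pm,
\]
where $\widetilde P_N$ is a smooth projector on $|\xi|\sim N$, with symbol
equal to $1$ for $N/4\le|\xi|\le4N$. Since
$U(t)\phi_\pm(x)=(U(N^2t)f_\pm)(Nx)$, estimate \eqref{eq:split2} becomes
\begin{equation}\label{eq:Lambda}
\bigl\|\jb x^kU(t)\phi_\pm\bigr\|_{L^r(\{0\le\pm t\le\tau\}\times\R^d)}
\lesssim\Lambda:=N^{\mu k-\frac{d+2}r}R^{\frac d4+\frac{d+1}{2r}+\eps}.
\end{equation}

Divide $[0,T]$ into $O(1/\tau)$ intervals $I_j=[t_j,t_{j+1}]$ of length at
most $\tau$. For $\phi\in\Sch(\R^d)$ and $t,t'\in[0,T]$, the equation gives
\[
(u(t),\phi)=\bigl(U(t-t')u(t'),\phi\bigr)
+i\int_t^{t'}\bigl(F(t''),U(t''-t)\phi\bigr)\,dt''.
\]
For $t\in I_j$, we use this with $t'=t_{j+1}$ for $\phi_+$, and with
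$t'=t_j$ for $\phi_-$. In each case, \eqref{eq:Lambda} applies to the
integral. Taking the supremum over $g$, we obtain
\begin{align*}
\|P_Nu(t)\|_{L^1(B)}\lesssim N^{-1}
&+\sum_{t'\in\{t_j,t_{j+1}\}}
\bigl\|\jb x^{-1}\widetilde P_NU(t-t')u(t')\bigr\|_{L^2}\\
&+\Lambda\,\|\jb x^{-k}F\|_{L^p(I_j\times\R^d)}.
\end{align*}
We integrate over $I_j$ and sum over $j$. The Kato smoothing estimate
\cite{CoSa,Sj,Ve},
\[
\bigl\|\jb x^{-1}\widetilde P_NU(t)f\bigr\|_{L^2(\R\times\R^d)}
\lesssim N^{-1/2}\|f\|_{L^2},
\]
shows that the second term contributes at most
$C\tau^{-1}\tau^{1/2}N^{-1/2}=CN^{-\mu/2}$. By H\"older's inequality in $j$,
the third one contributes at most $C\Lambda\tau^{1-1/r}$. This is a power of
$N$, whose exponent tends, as $\mu,\eps\to0$, to
\[
-\frac{d+2}r+\frac d4+\frac{d+1}{2r}-1+\frac1r=-\beta .
\]
Fixing $\mu$ and $\eps$ small enough, we get \eqref{eq:smooth} with
$s=\min(\mu,\beta)/2$.\qed

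\section{Global weak solutions}\label{sec:global}

\subsection{Compactness}

\begin{proposition}[Passage to the limit]\label{prop:compact}
Let $(u_n)\subset C_w(\R_+;L^2)$ be bounded in $L^\infty(\R_+;L^2)$ and
solve
\[
i\d_tu_n+\frac12\Delta u_n=Vu_n+G_n .
\]
Assume that for every $T>0$, $G_n$ is a sum of a fixed number of terms, each
bounded in $L^p([0,T]\times\R^d)$ for some $p\in(p_d,2]$. Then a subsequence
converges to some $u\in C_w(\R_+;L^2)$ in the sense of \eqref{eq:conv}. If
$G_n\to G$ almost everywhere along this subsequence, then $G\in L^1_\loc$
and $i\d_tu+\frac12\Delta u=Vu+G$.
\end{proposition}

\begin{proof}
Fix $T$, and let $p$ be the smallest of the exponents involved. By
H\"older's inequality, $\jb x^{-d-2}(Vu_n+G_n)$ is bounded in
$L^p([0,T]\times\R^d)$. For $\phi\in\Sch(\R^d)$, the derivative of
$(u_n(t),\phi)$ is therefore bounded in $L^p(0,T)$, with $p>1$. By the
Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that
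$u_n(t)\rightharpoonup u(t)$ for all $t\ge0$, with $u\in C_w(\R_+;L^2)$.

For fixed $N$, the low frequency part $P_{\le N}u_n$ is uniformly bounded
and converges pointwise, hence in $L^1([0,T]\times B)$ for any ball $B$.
Theorem~\ref{theo:smooth} gives
\[
\sup_n\|u_n-P_{\le N}u_n\|_{L^1([0,T]\times B)}\lesssim N^{-s}.
\]
Thus $(u_n)$ is a Cauchy sequence in $L^1_\loc$, and its limit is $u$.
Interpolating with the $L^2$ bound and extracting again, we obtain
\eqref{eq:conv}. Finally, $(G_n)$ is bounded in $L^p_\loc$ with $p>1$. If it
converges almost everywhere, it converges in $L^1_\loc$ by Vitali's theorem.
\end{proof}

\subsection{The vanishing damping limit}

\begin{proof}[Proof of Theorem~\ref{theo:limit}]
Let $u_n=u^{a_n}$, with $a_n\to0$. By \eqref{eq:mass}, the term
$|u_n|^{2\si_1}u_n$ is bounded in $L^\infty(\R_+;L^{2/(2\si_1+1)})$.
Condition \eqref{eq:sigma} states precisely that $2/(2\si_1+1)>p_d$. For the
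damping, set $q=2\si_2+2$. Again by \eqref{eq:mass},
\begin{equation}\label{eq:damp}
\bigl\|a_n|u_n|^{2\si_2}u_n\bigr\|_{L^{q'}(\R_+\times\R^d)}
=a_n^{1/q}\bigl(a_n\|u_n\|_{L^q(\R_+\times\R^d)}^q\bigr)^{1/q'}
\lesssim a_n^{1/q}\to0 .
\end{equation}
We have $q'>p_d$, because $q<\frac{2d}{d-2}<\frac{2(d+1)}{d-4}=p_d'$.
Proposition~\ref{prop:compact} now yields \eqref{eq:conv}. After a further
extraction, the nonlinear terms converge almost everywhere to
$\l|u|^{2\si_1}u$, so $u$ solves the undamped equation. Weak convergence
gives $u(0)=u_0$ and $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$. The last assertion is
Lemma~\ref{lem:cons}.
\end{proof}

\begin{remark}[Other approximations]
Apart from the last assertion, the proof uses only the mass inequality. It
applies to any family of global weak solutions with the same datum
$u_0\in L^2$ and $a\to0$, provided that $d\ge5$, \eqref{eq:sigma} holds and
$\si_2<5/(d-4)$.
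\end{remark}

\subsection{Fixed damping}

\begin{proof}[Proof of Theorem~\ref{theo:weak}]
Let $u_n$ solve \eqref{eq:trunc}. Set $\theta=\si_2$ if $a>0$, and
$\theta=0$ if $a=0$. By \eqref{eq:massn}, $u_n$ is bounded in
$L^\infty(\R_+;L^2)$, and $h_n(u_n)^{2\theta}|u_n|^2$ is bounded in
$L^1([0,T]\times\R^d)$ for every $T$.

Let $\si$ be one of the powers present in the equation, that is,
$\si=\si_1$, or $\si=\si_2$ when $a>0$. In each of the three cases, the
hypotheses mean that
\[
\frac{2\theta+2}{2\si+1}>p_d .
\]
Choose $p\in(p_d,2]$ with $(2\si+1)p\le2\theta+2$. If $|z|\le1$, then
$h_n(z)^{2\si}|z|\le|z|$. If $|z|>1$, then $1\le h_n(z)\le|z|$, and since
$p\le2$,
\[
\bigl(h_n(z)^{2\si}|z|\bigr)^p\le h_n(z)^{(2\si+1)p-2}|z|^2
\le h_n(z)^{2\theta}|z|^2 .
\]
So each nonlinear term in \eqref{eq:trunc} is bounded in $L^2+L^p$ on
$[0,T]\times\R^d$, and Proposition~\ref{prop:compact} applies. Along the
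subsequence, $h_n(u_n)\to|u|$ almost everywhere, and therefore $u$ solves
\eqref{eq:nls}. The mass inequality follows from \eqref{eq:massn}, by weak
lower semicontinuity for the first term and Fatou's lemma for the second.
The last assertion is Lemma~\ref{lem:cons}.
\end{proof}

\appendix

\section{Radial solutions}\label{sec:radial}

We now prove Theorem~\ref{theo:radial}. Its hypotheses imply
$2/d\le\si_1<2$ and $2/d\le\si_2\le2$. For radial functions, the splitting
into incoming and outgoing waves is given by the sign of the radial
frequency, as in \cite{Tao04,Tao09}. All implicit constants below may depend
on $d,\l,\si_1,\si_2$ and $\|u_0\|_{L^2}$, but not on $a\in(0,1]$.

By uniqueness, $u^a$ is radial. With $\rho=|x|$, the function
$w=\rho^{(d-1)/2}u^a$ solves $i\d_tw+\frac12\d_\rho^2w=S$ for $\rho>0$,
where
\[
S=\frac{(d-1)(d-3)}{8\rho^2}w+\l\rho^{-(d-1)\si_1}|w|^{2\si_1}w
-ia\rho^{-(d-1)\si_2}|w|^{2\si_2}w .
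\]
Identity \eqref{eq:mass} gives
\begin{equation}\label{eq:radmass}
\begin{gathered}
\|w(t)\|_{L^2(0,\infty)}\lesssim1,\qquad
\int_0^\infty\mathcal E(t)\,dt\lesssim1,\\
\text{where}\quad
\mathcal E(t)=a\int_0^\infty\rho^{-(d-1)\si_2}|w|^{2\si_2+2}\,d\rho .
\end{gathered}
\end{equation}
Also $|w|^2\lesssim\|u^a\|_{L^2}\|\nabla u^a\|_{L^2}$. So for each $a$, $w$
is bounded on bounded time intervals. We use this fact only qualitatively.

\begin{lemma}[Exterior representation]\label{lem:rep}
Let $0<\delta\le1$ and $J=[t_1,t_2]\subset\R_+$. There is a solution $w_J$
of the free equation on the line, with $\|w_J(t)\|_{L^2(\R)}\lesssim1$, such
that for $t\in J$ and $\rho\ge2\delta$,
\[
|w(t,\rho)-w_J(t,\rho)|\lesssim
\int_J|t-s|^{-1/2}\|S(s)\|_{L^1(\delta,\infty)}\,ds+|J|\delta^{-5/2}.
\]
\end{lemma}

\begin{proof}
Let $\chi(\rho)=\chi_0(\rho/\delta)$, where $\chi_0$ is smooth, vanishes for
$\rho\le1$ and equals $1$ for $\rho\ge3/2$. On the whole line, $z=\chi w$
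satisfies
\[
i\d_tz+\frac12\d_\rho^2z=\chi S+\d_\rho(\chi'w)-\frac12\chi''w=:Z .
\]
Let $U_\pm(t)$ be the Fourier multiplier with symbol
$\1_{\{\pm\xi>0\}}e^{-it\xi^2/2}$. Duhamel's formula, from $t_2$ for
positive frequencies and from $t_1$ for negative ones, reads
\[
z(t)=w_J(t)+i\int_t^{t_2}U_+(t-s)Z(s)\,ds-i\int_{t_1}^tU_-(t-s)Z(s)\,ds,
\]
with $w_J(t)=U_+(t-t_2)z(t_2)+U_-(t-t_1)z(t_1)$. By van der Corput's lemma,
the kernels $K_\pm(t,\zeta)$ of $U_\pm(t)$ are $O(|t|^{-1/2})$. This takes
care of $\chi S$.

For $t<0$ and $\zeta>0$, we rotate the half-line of integration by the angle
$\pi/4$ in
\[
K_+(t,\zeta)=\frac1{2\pi}\int_0^\infty e^{i\zeta\xi+i|t|\xi^2/2}\,d\xi,
\]
and obtain $|\d_\zeta^jK_+(t,\zeta)|\lesssim\zeta^{-1-j}$ for $j=0,1$. The
same bound holds for $K_-(t,\zeta)=\overline{K_+(-t,\zeta)}$ when $t>0$. The
last two terms of $Z$ are supported in $[\delta,3\delta/2]$, so at a point
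$\rho\ge2\delta$ only the values $\zeta\ge\delta/2$ occur. After an
integration by parts, their contribution is bounded by
\[
C|J|\sup_s\bigl(\delta^{-2}\|\chi'w(s)\|_{L^1}
+\delta^{-1}\|\chi''w(s)\|_{L^1}\bigr)\lesssim|J|\delta^{-5/2}.\qedhere
\]
\end{proof}

\begin{lemma}[Exterior bounds]\label{lem:ext}
For all $T,\delta>0$, $w$ is bounded in
$L^4([0,T];L^\infty(\delta,\infty))$ and $S$ is bounded in
$L^{4/3}([0,T];L^1(\delta,\infty))$, uniformly in $a\in(0,1]$.
\end{lemma}

\begin{proof}
Let $0<\delta\le1$, $|J|\le1$, and set
\[
Y(J,\delta)=\|w\|_{L^4(J;L^\infty(\delta,\infty))},\qquad
\nu=(2\si_1-1)_+<3 .
\]
Since $1\le(d-1)\si_j\le2d$, the weights $\rho^{-2}$ and
$\rho^{-(d-1)\si_j}$ have norm $O(\delta^{-2d})$ in both
$L^2(\delta,\infty)$ and $L^\infty(\delta,\infty)$. For the focusing term we
use $|w|^{2\si_1+1}\le|w|+|w|^{2+\nu}$. For the damping, we write
$b=a\rho^{-(d-1)\si_2}$, distinguish $|w|\le1$ from $|w|>1$, and use
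$\si_2\le2$:
\[
b|w|^{2\si_2+1}\le b|w|+\bigl(b|w|^{2\si_2+2}\bigr)^{3/4}
\bigl(b|w|^2\bigr)^{1/4}.
\]
Hence $\|S(t)\|_{L^1(\delta,\infty)}\lesssim\delta^{-2d}
\bigl(1+\mathcal E(t)^{3/4}+\|w(t)\|_{L^\infty(\delta,\infty)}^\nu\bigr)$,
and by \eqref{eq:radmass},
\begin{equation}\label{eq:S}
\|S\|_{L^{4/3}(J;L^1(\delta,\infty))}\lesssim
\delta^{-2d}\bigl(1+|J|^{\frac{3-\nu}4}Y(J,\delta)^\nu\bigr).
\end{equation}
We insert this in Lemma~\ref{lem:rep}, with $\delta/2$ in place of $\delta$.
The $L^4_tL^\infty_\rho$ Strichartz estimate for $w_J$ and the
Hardy--Littlewood--Sobolev inequality give
\begin{equation}\label{eq:Y}
Y(J,\delta)\lesssim\delta^{-2d}
\bigl(1+|J|^{\frac{3-\nu}4}Y(J,\delta/2)^\nu\bigr).
\end{equation}

Fix an integer $\kappa\ge8d\nu/(3-\nu)$. For $0<\eta\le1$, define
\[
X(\eta)=\sup\bigl\{\delta^{2d}Y(J,\delta)\ ;\ 0<\delta\le1,\
J\subset[0,T],\ |J|\le\eta\delta^\kappa\bigr\}.
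\]
Since $w$ is bounded on $[0,T]$, $X(\eta)$ is finite and tends to zero with
$\eta$. Splitting intervals in two shows that $X(2\eta)\le2X(\eta)$.
Splitting them in $2^\kappa$ pieces shows that
$Y(J,\delta/2)\lesssim\delta^{-2d}X(\eta)$ if $|J|\le\eta\delta^\kappa$. By
\eqref{eq:Y} and the choice of $\kappa$,
\[
X(\eta)\le C_1+C_2\,\eta^{\frac{3-\nu}4}X(\eta)^\nu,
\]
with $C_1,C_2$ independent of $a$. Choose $\eta_0\le1$ such that
$C_2\eta_0^{(3-\nu)/4}(4C_1)^\nu\le C_1$. If $X(\eta)\le2C_1$ and
$2\eta\le\eta_0$, then $X(2\eta)\le4C_1$, and the above inequality improves
this to $X(2\eta)\le2C_1$. Starting from $\eta=2^{-n}\eta_0$ with $n$ large,
we conclude that $X(\eta_0)\le2C_1$. This is the bound on $w$, and the bound
on $S$ follows from \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:radial}]
Fix $T$ and $\delta$, and divide $[0,T]$ into intervals $J$ of equal length
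$\tau\le1$. Lemmas~\ref{lem:rep} and \ref{lem:ext} give
\[
\Bigl\|w-\sum_J\1_J(t)w_J\Bigr\|_{L^1([0,T];L^\infty(2\delta,\infty))}
\le C_{T,\delta}\,\tau^{1/2}.
\]
For fixed $\tau$, the sum stays in a compact subset of $L^2_\loc$ as $a$
varies, by Kato smoothing and the Aubin--Lions lemma. Since $\tau$ is
arbitrary, the family $(u^a)$ is relatively compact in
$L^1_\loc(\R_+\times(\R^d\setminus\{0\}))$. With the $L^2$ bound, this gives
the first line of \eqref{eq:conv} along a subsequence.

By Lemma~\ref{lem:ext} and \eqref{eq:radmass}, $u^a$ is bounded in
$L^6_\loc(\R_+\times(\R^d\setminus\{0\}))$. As $2\si_1+1<6$, the focusing
term converges in $L^1_\loc$ away from the origin, while the damping tends
to zero by \eqref{eq:damp}. So $u$ solves the undamped equation for
$x\ne0$. The same bounds show that the functions
$t\mapsto(u^{a_n}(t),\phi)$ are equicontinuous for
$\phi\in C_c^\infty(\R^d\setminus\{0\})$. Such $\phi$ are dense in $L^2$,
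whence the second line of \eqref{eq:conv}, $u\in C_w(\R_+;L^2)$ and
$\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$. Lemma~\ref{lem:cons} identifies $u$ before
blow-up.

Finally, let $\si_1\le1/2$. Then $d\ge4$ and $|u|^{2\si_1}u$ is locally
integrable. Test the equation against $\chi_0(|x|/\delta)\phi(t,x)$, with
$\phi\in C_c^\infty((0,T)\times\R^d)$. The terms in which $\chi_0$ is
differentiated are bounded by
\[
C\delta^{\frac d2-2}\int_0^T\|u(t)\|_{L^2(|x|\le2\delta)}\,dt,
\]
which tends to zero with $\delta$. So the equation holds across the origin.
\end{proof}

\begin{remark}[Three-body losses]
The convergence proof needs only $\si_1<2$, $\si_2\le2$, $\si_j\ge2/d$,
radial solutions in $C(\R_+;H^1)$, and \eqref{eq:mass}. It therefore applies
also to the three-dimensional cubic equation with quintic damping, whose
global solutions were constructed in \cite{AnSp10}.
\end{remark}

\end{document}
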